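\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uv}{\underline{v}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Sobolev and Michael-Simon inequalities via double counting]{Sobolev and Michael-Simon inequalities via double counting on noncollapsed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Michael-Simon inequality of Impera, Rimoldi and Veronelli for submanifolds of noncollapsed manifolds with nonnegative sectional curvature, with the same constants. In codimension zero the argument proves their optimal $L^1$-Sobolev inequality under nonnegative Ricci curvature. We keep the Neumann problem of the ABP method, but we neither compute nor estimate the Jacobian of the ABP map. Instead we measure one set of almost critical pairs in two ways by Fubini's theorem. Curvature enters only through the classical comparison theorems for the distance from a point.
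\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

X. Cabr\'e discovered that the Euclidean isoperimetric inequality follows from the Alexandrov-Bakelman-Pucci (ABP) technique applied to a linear Neumann problem; see \cite{Cab}. S. Brendle developed this idea into a proof of the Sobolev inequality of J. H. Michael and L. M. Simon \cite{MS} with a constant which is sharp in codimension at most two, first in Euclidean space \cite{Br1} and then in nonnegative curvature \cite{Br2}. The inequalities of \cite{Br2} involve the asymptotic volume ratio of the ambient manifold $M$, and say nothing when it vanishes. D. Impera, M. Rimoldi and G. Veronelli \cite{IRV} recently showed that, if a lower-order term is allowed, it is enough to control
\[
\uv(r):=\inf_{x\in M}|B_r(x)|
\]
at a single scale $r$. The purpose of this paper is to give a simpler proof of their two main theorems.

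We first describe the existing argument. Given a compact submanifold $\Sigma^n$ of $M^{n+m}$, one solves a Neumann problem for a function $u$ on $\Sigma$ and considers the map
\begin{equation}\label{e:Phi}
\Phi_r(x,y)=\exp_x\big(r(\nabla u(x)+y)\big)
\end{equation}
on the normal bundle. The area formula is then applied to $\Phi_r$ on a contact set, using two facts:
\begin{itemize}
\item[a)] the image of the contact set covers $B_r(x_*)$, where $x_*$ minimizes $u$;
\item[b)] on the contact set, $|\det D\Phi_r|\le r^m\big(1+\frac rn(\Delta u-\langle H,y\rangle)\big)^n$.
\end{itemize}
Fact a) is the key observation of \cite{IRV}, where it is traced back to \cite{IPRV}, and its proof is brief. Most of the work lies in b), which \cite{IRV} takes from \cite[Section 4]{Br2}. It requires the positivity of an index form with boundary terms, the absence of focal points, and the analysis of two partial traces of a matrix Riccati equation with singular initial data. A more direct route to b) is due to K.-K. Kwong, J. Lee and F. Ricci \cite{KLR}. They propagate the contact condition to times $t<r$, factor $D\Phi_t$ through $D\exp_x$, identify a block of the other factor with a Hessian, and estimate the two factors separately. In codimension zero such a factorization goes back to \cite{Cab97,CMS}. The optimal transport proofs of Michael-Simon inequalities \cite{BE,Wa} also rest on a Jacobian inequality, for a potential which is twice differentiable only almost everywhere.

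We show that b) and the area formula can be bypassed. For $p\in M$ let $F_p=ru+\frac12d(\cdot,p)^2$, a function on $\Sigma$, and consider the pairs $(x,p)\in\Sigma\times M$ with
\[
d(x,p)<r\qquad\text{and}\qquad|\nabla F_p(x)|<\eps .
\]
For fixed $p$ there are many such $x$, because near a minimum point an upper bound on the Laplacian keeps the gradient small. For fixed $x$ there are few such $p$, because in normal coordinates at $x$ they lie in the product of an $n$-ball of radius $\eps$ and an $m$-ball of radius $r$. Fubini's theorem turns these two remarks into the following results. Throughout, $n\ge2$, ambient manifolds are connected and without boundary, $\omega_k$ is the volume of the unit ball of $\mathbb R^k$, and $\omega_0=1$. Integrals are taken with respect to the Riemannian measures.

\begin{theorem}[{\cite{IRV}}]\label{t:Sob}
Let $M^n$ be complete with $\Ric\ge0$, and let $r>0$ satisfy $\uv(r)>0$. Then every $h\in C_c^\infty(M)$ satisfies
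\begin{equation}\label{e:Sob}
\Big(\int_M|h|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le A\Big(\int_M|\nabla h|+\frac nr\int_M|h|\Big),\qquad A=\frac{r}{n\,\uv(r)^{1/n}}.
\end{equation}
The statement becomes false if the coefficient $A$ of the gradient term is replaced by $cA$ with $c<1$.
\end{theorem}

With a nonoptimal constant, \eqref{e:Sob} is due to N. Th. Varopoulos \cite{Va}. The central result of \cite{IRV} is its extrinsic counterpart.

\begin{theorem}[{\cite{IRV}}]\label{t:MS}
Let $M^{n+m}$ be complete with $\Sect\ge0$, and let $r>0$ satisfy $\uv(r)>0$. Let $\Sigma^n$ be a compact manifold, with smooth and possibly empty boundary, immersed in $M$ with mean curvature vector $H$. Then every positive $h\in C^\infty(\Sigma)$ satisfies
\begin{equation}\label{e:MS}
\frac{n\,\uv(r)^{\frac1n}}{\omega_m^{\frac1n}r^{1+\frac mn}}\Big(\int_\Sigma h^{\frac n{n-1}}\Big)^{\frac{n-1}n}
\le\int_\Sigma\sqrt{|\nabla h|^2+h^2|H|^2}+\frac nr\int_\Sigma h+\int_{\partial\Sigma}h .
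\end{equation}
\end{theorem}

Several ingredients of our proof are borrowed. The Neumann problem and the functions $F_p$ come from \cite{Br2}, while the zero-order term in that problem and the use of $x_*$ come from \cite{IRV}. The two comparison estimates we need are those which control the two factors in \cite{Cab97,KLR}. Detecting the zeros of a function through the set where it is smaller than $\eps$, and then averaging over a parameter, is M. Kac's device \cite{Kac}, which underlies the Kac-Rice formula \cite{BLL}. Our contribution is to use a one-sided form of this device in place of the ABP Jacobian estimate. The map \eqref{e:Phi} appears only once, to discard a null set.

Section \ref{s:general} contains the counting argument, which treats all codimensions $m\ge0$ together. Theorem \ref{t:Sob} is deduced in Section \ref{s:Sob} and Theorem \ref{t:MS} in Section \ref{s:MS}.

\section{A general counting estimate}\label{s:general}

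Let $M^{n+m}$ be complete, with $m\ge0$, and let $\Sigma^n$ be a compact immersed submanifold with outward unit conormal $\nu$. The distance $d$, the open balls $B_r$, the map $\exp$ and the connection $\overline\nabla$ are those of $M$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ are those of $\Sigma$, and $H=\sum_i(\overline\nabla_{e_i}e_i)^\perp$ for a local orthonormal frame $e_i$ of $\Sigma$. The immersion is omitted from the notation. When $m=0$, all normal vectors, including $H$, are zero.

We recall some textbook facts about $\rho_p:=\frac12d(\cdot,p)^2$; see \cite{Ch,Pe}. A vector $\xi\in T_xM$ is \emph{minimizing} if $d(x,\exp_x\xi)=|\xi|$. In that case, with $p=\exp_x\xi$, the first variation formula gives
\begin{equation}\label{e:first}
\rho_p(c(s))\le\rho_p(x)-s\langle\xi,c'(0)\rangle+o(s)\qquad\text{as }s\downarrow0
\end{equation}
for every smooth curve $c$ starting at $x$. A minimizing vector $\xi$ is a \emph{cut vector} if $s\xi$ is not minimizing for any $s>1$. The cut vectors form a closed subset of $TM$, and by definition each ray $\{s\xi:s>0\}$ contains at most one of them. If $\xi$ is minimizing and is not a cut vector, then $p\notin\Cut(x)$. The pairs $(x,p)$ with $p\notin\Cut(x)$ form an open subset of $M\times M$, on which $d^2$ is smooth and $\overline\nabla\rho_p(x)=-\xi$.

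Curvature will be used only through the following two properties.
\begin{itemize}
\item[(C1)] If $p\notin\Cut(x)$, then $\tr_P\overline\nabla^2\rho_p\le n$ for every $n$-plane $P\subset T_xM$.
\item[(C2)] $|\exp_x(K)|\le|K|$ for every Borel set $K\subset T_xM$ of minimizing vectors.
\end{itemize}
If $\Sect\ge0$, then (C1) follows from the Hessian comparison theorem $\overline\nabla^2\rho_p\le g$. If $m=0$ and $\Ric\ge0$, then (C1) is the Laplacian comparison theorem. Property (C2) holds whenever $\Ric\ge0$, by Bishop's theorem that the volume density in normal coordinates is at most $1$ up to the cut locus.

\begin{proposition}\label{p:general}
Suppose that $M$ satisfies {\rm(C1)} and {\rm(C2)} and that $\Sigma$ is connected. Then \eqref{e:MS} holds for every $r>0$ and every positive $h\in C^\infty(\Sigma)$.
\end{proposition}

To set up the proof, let $X=\nabla h+hH$, so that $|X|^2=|\nabla h|^2+h^2|H|^2$. Define a number $\lambda>0$ and a function $a$ by
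\begin{equation}\label{e:lambda}
n\lambda\int_\Sigma h^{\frac n{n-1}}=\int_\Sigma|X|+\frac nr\int_\Sigma h+\int_{\partial\Sigma}h,
\qquad a=\lambda h^{\frac1{n-1}}-\frac1r .
\end{equation}
The function $nha-|X|$ is Lipschitz and has integral $\int_{\partial\Sigma}h$. This is the compatibility condition for the linear problem
\[
\operatorname{div}(h\nabla u)=nha-|X|\quad\text{in }\Sigma,\qquad\partial_\nu u=1\quad\text{on }\partial\Sigma,
\]
which therefore has a solution $u\in C^2(\Sigma)$, by the Fredholm alternative and Schauder theory \cite[Section 6.7]{GT}. For a normal vector $y$ we have
$h(\Delta u-\langle H,y\rangle)=nha-|X|-\langle X,\nabla u+y\rangle$, and so
\begin{equation}\label{e:trace}
\Delta u-\langle H,y\rangle\le na\qquad\text{whenever }|\nabla u+y|\le1 .
\end{equation}
Let $x_*$ be a minimum point of $u$. For $t\in(0,r]$ and $p\in M$, consider on $\Sigma$ the functions
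\[
F_p=tu+\rho_p,\qquad f=1+ta=1-\frac tr+t\lambda h^{\frac1{n-1}}>0 .
\]
We let $t$ vary only in order to avoid the cut locus.

\begin{lemma}\label{l:min}
For all but countably many $t\in(0,r]$ the following holds. For almost every $p\in B_t(x_*)$, the function $F_p$ attains its minimum at an interior point $x$ of $\Sigma$ such that
\[
d(x,p)<t,\qquad p\notin\Cut(x),\qquad\Delta F_p(x)\le nf(x).
\]
\end{lemma}

\begin{proof}
In the normal bundle of $\Sigma\setminus\partial\Sigma$, let $Z_t$ be the set of $(x,y)$ for which $t(\nabla u(x)+y)$ is a cut vector. These closed sets are pairwise disjoint, so all but countably many have measure zero. Fix $t$ for which $Z_t$ has measure zero. The map $\Phi_t$ of \eqref{e:Phi} is a $C^1$ map between manifolds of the same dimension, so $\Phi_t(Z_t)$ has measure zero too.

Let $p\in B_t(x_*)\setminus\Phi_t(Z_t)$, let $x$ minimize $F_p$ on $\Sigma$, and write $p=\exp_x\xi$ with $\xi$ minimizing. From $F_p(x)\le F_p(x_*)$ and $u(x)\ge u(x_*)$ we get
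\[
|\xi|=d(x,p)\le d(x_*,p)<t .
\]
By \eqref{e:first}, $\langle t\nabla u(x)-\xi,c'(0)\rangle\ge0$ for every smooth curve $c$ in $\Sigma$ starting at $x$. If $x$ were on $\partial\Sigma$, the choice $c'(0)=-\nu$ would give $t\le\langle\xi,\nu\rangle<t$. Hence $x$ is interior, $c'(0)\in T_x\Sigma$ is arbitrary, and $\xi=t(\nabla u(x)+y)$ for some normal vector $y$.

Thus $p=\Phi_t(x,y)$. By the choice of $p$, the vector $\xi$ is not a cut vector, so $p\notin\Cut(x)$. Since $\overline\nabla\rho_p(x)=-\xi$ and $|\nabla u(x)+y|<1$, property (C1) and \eqref{e:trace} give, at $x$,
\[
\Delta F_p=t\Delta u+\tr_{T_x\Sigma}\overline\nabla^2\rho_p+\langle H,\overline\nabla\rho_p\rangle
\le n+t\big(\Delta u-\langle H,y\rangle\big)\le nf. \qedhere
\]
\end{proof}

The second lemma is a fact of calculus.

\begin{lemma}\label{l:small}
Let $U\subset\Sigma\setminus\partial\Sigma$ be open and let $f$ be positive and continuous on $U$. If $F\in C^2(U)$ has a minimum at $x\in U$ and $\Delta F(x)\le nf(x)$, then
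\[
\liminf_{\eps\to0}\ \eps^{-n}\int_{U\cap\{|\nabla F|<\eps\}}f^n\ \ge\ \omega_n .
\]
\end{lemma}

\begin{proof}
The Hessian $Q=\nabla^2F(x)$ is nonnegative and has trace at most $nf(x)$. By the arithmetic-geometric mean inequality, $\det Q\le f(x)^n$. Hence the set $W=\{w\in T_x\Sigma:|Qw|<1\}$ has volume at least $\omega_nf(x)^{-n}$; the volume is infinite if $Q$ is singular. In normal coordinates of $\Sigma$ at $x$ we have $|\nabla F|(\eps w)=\eps|Qw|+o(\eps)$. So, for each $w\in W$, the point $\eps w$ lies in the domain of integration for all small $\eps$. After the substitution $w\mapsto\eps w$, Fatou's lemma bounds the lower limit from below by $f(x)^n|W|\ge\omega_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:general}]
Fix $t$ as in Lemma \ref{l:min} and consider the open set
\[
E_\eps=\big\{(x,p)\in(\Sigma\setminus\partial\Sigma)\times M:\ p\notin\Cut(x),\ d(x,p)<t,\ |\nabla F_p(x)|<\eps\big\}.
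\]

\emph{Slices with $p$ fixed.} For almost every $p\in B_t(x_*)$, the first two conditions defining $E_\eps$ hold in a neighborhood $U$ of the minimum point given by Lemma \ref{l:min}. By Lemma \ref{l:small},
\begin{equation}\label{e:lower}
\liminf_{\eps\to0}\ \eps^{-n}\int_{\{x\,:\,(x,p)\in E_\eps\}}f^n\ \ge\ \omega_n .
\end{equation}

\emph{Slices with $x$ fixed.} Let $(x,p)\in E_\eps$ and write $p=\exp_x\xi$ with $\xi$ minimizing. Then $\nabla F_p(x)=t\nabla u(x)-\xi^\top$. So $\xi^\top$ lies in the ball of radius $\eps$ about $t\nabla u(x)$ in $T_x\Sigma$, and $\xi^\perp$ lies in the ball of radius $t$ about $0$ in $T_x^\perp\Sigma$. By (C2),
\begin{equation}\label{e:upper}
\big|\{p:(x,p)\in E_\eps\}\big|\le\omega_n\eps^n\cdot\omega_mt^m .
\end{equation}

We now integrate $f(x)^n$ over $E_\eps$ in both orders. Using \eqref{e:lower} and Fatou's lemma on the left, and \eqref{e:upper} on the right, we obtain
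\[
\omega_n|B_t(x_*)|\ \le\ \liminf_{\eps\to0}\ \eps^{-n}\iint_{E_\eps}f(x)^n\,dx\,dp\ \le\ \omega_n\,\omega_mt^m\int_\Sigma(1+ta)^n .
\]
Let $t\uparrow r$ through admissible values. Since $1+ra=r\lambda h^{\frac1{n-1}}$, we get
\[
\uv(r)\le|B_r(x_*)|\le\omega_mr^{n+m}\lambda^n\int_\Sigma h^{\frac n{n-1}} .
\]
Take $n$-th roots and multiply by $n\,\omega_m^{-1/n}r^{-1-m/n}\big(\int_\Sigma h^{\frac n{n-1}}\big)^{\frac{n-1}n}$. The right-hand side becomes $n\lambda\int_\Sigma h^{\frac n{n-1}}$, and by \eqref{e:lambda} the resulting inequality is \eqref{e:MS}.
\end{proof}

\section{The $L^1$-Sobolev inequality and its optimal constant}\label{s:Sob}

\begin{proof}[Proof of Theorem \ref{t:Sob}]
Here $m=0$ and $\Ric\ge0$, so (C1) and (C2) hold. Let $\Sigma\subset M$ be a compact connected smooth domain containing the support of $h$, with $\Sigma=M$ if $M$ is compact. Apply Proposition \ref{p:general} to $h_\delta=\sqrt{h^2+\delta^2}$. We have $|\nabla h_\delta|\le|\nabla h|$ on $\Sigma$ and $h_\delta=\delta$ on $\partial\Sigma$, and $h_\delta\to|h|$ uniformly as $\delta\downarrow0$. In the limit we obtain \eqref{e:Sob}.

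For optimality we use smoothed cones, as in \cite{IRV}. Fix $\theta\in(0,1]$ and equip $\mathbb R^n$ with the metric $g=ds^2+\varphi(s)^2g_{\mathbb S^{n-1}}$, where $\varphi$ is smooth and concave, $\varphi(s)=s$ near $0$, and $\varphi'(s)=\theta^{1/(n-1)}$ for large $s$. This metric is complete. It has nonnegative curvature, because $-\varphi''/\varphi\ge0$ and $(1-\varphi'^2)/\varphi^2\ge0$. As $s\to\infty$,
\begin{equation}\label{e:cone}
|B_s(0)|\sim\theta\omega_ns^n,\qquad|\partial B_s(0)|\sim n\theta\omega_ns^{n-1}.
\end{equation}
The Bishop-Gromov theorem gives $\theta\omega_nr^n\le\uv(r)\le|B_r(0)|$. Hence the constant $A=A(r)$ in \eqref{e:Sob} tends to $A_\infty=n^{-1}(\theta\omega_n)^{-1/n}$ as $r\to\infty$. By \eqref{e:cone}, the ratio $|B_s(0)|^{\frac{n-1}n}/|\partial B_s(0)|$ has the same limit.

Let $c<1$ and $b\ge0$. Smoothing the characteristic function of a large ball, we find $h\in C_c^\infty$, $h\ge0$, with $\|h\|_{\frac n{n-1}}>cA_\infty\|\nabla h\|_1$. For this $h$ and all large $r$,
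\[
\|h\|_{\frac n{n-1}}>A(r)\Big(c\,\|\nabla h\|_1+\frac br\,\|h\|_1\Big).
\]
The case $b=n$ is the last assertion of the theorem. The displayed inequality is invariant under $(g,r)\mapsto(\mu^2g,\mu r)$. So there are such examples at every prescribed scale $r$, with $\uv(r)/(\omega_nr^n)$ arbitrarily close to any given $\theta\in(0,1]$.
\end{proof}

\section{The Michael-Simon inequality on noncollapsed manifolds}\label{s:MS}

\begin{proof}[Proof of Theorem \ref{t:MS}]
Since $\Sect\ge0$, properties (C1) and (C2) hold. Proposition \ref{p:general} gives \eqref{e:MS} on each connected component $\Sigma_i$ of $\Sigma$. Add these inequalities and use $(\sum_is_i)^{\frac{n-1}n}\le\sum_is_i^{\frac{n-1}n}$ with $s_i=\int_{\Sigma_i}h^{\frac n{n-1}}$.
\end{proof}

\begin{remark}
The same proof gives Theorem \ref{t:MS} under the weaker hypothesis $\Ric_{n-1}\ge0$, which is the one used in \cite{KLR} in the case of Euclidean volume growth. This hypothesis means that, for every $v\ne0$, the $n-1$ smallest eigenvalues of $R(\cdot,v)v$ on $v^\perp$ have nonnegative sum. The other eigenvalues on $v^\perp$ are then nonnegative, and $R(v,v)v=0$. So $R(\cdot,v)v$ has nonnegative trace on every subspace of dimension at least $n$. In particular $\Ric\ge0$, which gives (C2). For (C1), let $\gamma:[0,1]\to M$ be the minimizing geodesic from $x$ to $p$, and let $E_1,\dots,E_n$ be the parallel fields along $\gamma$ extending an orthonormal basis of $P$. The second variation formula for the fields $(1-s)E_i$ gives
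\[
\tr_P\overline\nabla^2\rho_p\le n-\int_0^1(1-s)^2\sum_{i=1}^n\langle R(E_i,\gamma')\gamma',E_i\rangle\,ds\le n .
\]
\end{remark}

\end{document}
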